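# Two-Stage Rotational Disordering of a C₆₀ Surface: Proof and Criterion for a Contact Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two-stage rotational disordering, previously obtained by simulating twelve molecules, occurs at the (111) surface of a semi-infinite crystal of icosahedral rotors. The molecules rotate continuously and interact through narrow pentagon and double-bond contacts, with the same potential at the surface as in the bulk. The lower stage is an analytic crossover, and the upper stage is a first-order transition of the top layer alone. We obtain both temperatures in closed form and a sharp criterion for the stages to be separate. We also show that the (100) face disorders in one step, at a temperature fixed by the parameter-free relation $T_1+3T_2=T_b+3T_{100}$, where $T_b$ is the bulk transition temperature.

---

A crystal often loses its order at the surface before it does so in the interior. In a molecular crystal this can happen to the orientations alone, while the molecular centres stay in place. The best documented case is solid C₆₀. Its bulk passes at 260 K from a four-sublattice $Pa\bar3$ phase, in which pentagons face double bonds [1], to a phase of rotating molecules. Its (111) surface undergoes a first-order transition already at $225\pm3$ K [2].

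Passerone and Tosatti related this early disordering to the surface crystal field [3]. Laforge, Passerone, Harris, Lambin and Tosatti [4] then found by Monte Carlo simulation that it takes two steps. The surface molecule whose threefold axis is normal to the surface, which they call BS, disorders near 150 K. The other three molecules of the $(2\times2)$ cell follow near 230 K. Core-level photoemission supports this picture [5]. Khalack and Loktev observed that the BS molecule loses three pentagon contacts at the surface, whereas the others lose only one [6].

Several questions remain. Twelve molecules have an analytic free energy, so the simulation could not separate a transition from a crossover. Its second and third layers also stood in for the bulk. Nor does it give a condition on the potential for the two stages to occur. A disordered surface on an ordered bulk has been established rigorously for the large-$q$ Potts model [7], but that model has a separately adjustable surface coupling, equivalent surface sites and a single stage.

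Here we settle these questions for a family of rotationally invariant pair potentials, with no surface parameter and no assumed sublattice structure. The potentials have the patch form of Kern and Frenkel [8] and encode the contacts of Ref. [1], which have also been used in mean-field theory of the bulk [9]. The small parameter is the angular width of a contact. Narrow wells are a known route to provable first-order transitions [10].

Call the twelve nearest-neighbour directions of an fcc site, in any orientation, a *star*. Let $t$ be one of the ten threefold axes of the molecule. Six double bonds lie on its equator, 60° apart. Three pentagon centres surround each pole at 37.38°, at azimuths halfway between double bonds. A star with a threefold axis along $t$ has six equatorial directions and six at 35.26° from the poles. Hence there is a star $S_t$ with six directions on double bonds and six only 2.11° from pentagon centres. We call these D and P directions. The ten stars supply 30 D and 60 P directions, and both sets have full icosahedral symmetry, including inversion.

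Classical rigid molecules occupy a half-infinite fcc lattice with unit neighbour distance. A molecule presents the contact P or D to a neighbour if the bond lies within an angle $\theta$ of one of its P or D directions. Otherwise it presents 0. The bond energy is a symmetric function $v$ of the two contacts:

$$
\begin{gathered}
v(P,D)=-\varepsilon,\quad v(P,0)=-a,\quad v(D,0)=-b,\quad v(0,0)=0,\\
v(P,P)\ge-a,\qquad v(D,D)\ge-b,\\
a>b\ge0,\qquad J\equiv\varepsilon-a-b>0 .
\end{gathered}\tag{1}
$$

Thus $a$ and $b$ describe the crystal field of a rotating neighbour, and $J$ is the cooperative part of the binding. We set $k_B=1$ and $\beta=1/T$, and fix any $\eta$ with $0<\eta<(a+b)/6\varepsilon$. Throughout, $c$ and $K$ denote positive constants that depend on $v$ and $\eta$, but not on $\theta$ or $T$.

A molecule enters the energy only through its *pattern*, the list of its contacts along the six $\langle110\rangle$ axes. It is *free* if it has no contact. It is *locked* if it has the pattern obtained by aligning some $S_t$ with the lattice. There are four locked patterns, one for each $\langle111\rangle$ axis. We first show that, for small $\theta$, *every pattern is part of a locked pattern or consists of two D contacts on perpendicular axes.*

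By compactness of the rotation group, it suffices to treat exact contacts. Two directions of a star at 60° belong to a planar hexagon of that star. The six directions off the hexagon have the form

$$
p=\tfrac13(d+d')\pm\tfrac{2\sqrt2}{3}\,d\times d', \tag{2}
$$

with $d,d'$ adjacent in the hexagon. In the standard molecular frame, all D directions have coordinates in $\mathbb Q(\sqrt5)$, a field that does not contain $\sqrt2$.

Let $p$ be a P direction of $S_t$, and let $q$ be a contact direction with $p\cdot q=0$ or $1/2$. Then $q\in S_t$, for the following reasons.

- If $q$ is a D direction, Eq. (2) forces $(d\times d')\cdot q=0$. So $q$ is one of the six double bonds on the equator of $t$.
- If $q$ is a P direction, the two pentagon centres must be 63.43° apart, since the other possible angles are 0°, 116.57° and 180°. The angle between $p$ and $q$ must then be 60°. Each is displaced from its pentagon centre at 36°, 108° or 180° to the arc joining the centres. If either displacement is at more than 90°, the angle between $p$ and $q$ exceeds $63.43^\circ-2.12^\circ>60^\circ$. Both are therefore at 36°. Displacements on the same side of the arc give $q\in S_t$ and exactly 60°, and opposite sides give a larger angle.

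A star is determined by two perpendicular directions, and each direction off a hexagon is perpendicular to one in it. Two different stars therefore share at most one axis or one hexagon. It follows that a pattern containing P is a locked pattern, a single P, or a coplanar PPD. Each of these is part of a locked pattern. If a pattern has only D contacts and two of them are at 60°, Eq. (2) confines it to their plane, and it is again part of a locked pattern. Only a single D and a perpendicular pair remain, which proves the claim.

The free orientations have Haar measure $1-O(\theta^2)$. A pattern with one contact has measure $O(\theta^2)$, and a pattern with several has measure $O(\theta^3)$. A locked pattern contains a ball of rotations of radius $\theta$. The entropy lost on locking is therefore

$$
s\equiv\ln\frac{\text{measure of the free pattern}}{\text{measure of one locked pattern}}=3\ln\frac1\theta+O(1).
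$$

Integrating over orientations gives each configuration of patterns the weight $e^{-\beta G}$, times a factor at most $K$ for each molecule that is neither free nor locked. Here

$$
G=\sum_{\rm bonds}v+\tau\sum_i k_i,\qquad \tau=Ts, \tag{3}
$$

and $k_i=0,\ 2/3,\ 1$ for a molecule with no, one or several contact axes.

Consider now locked molecules with all bonds of type PD. Within a tetrahedron of neighbours, each molecule presents PPP or PDD, and these three contacts identify its axis. Two adjacent molecules fix five bonds of the tetrahedron. They also fix the sixth, because every vertex has an even number of D contacts. Tetrahedra are connected through shared edges, so one pair determines the whole crystal. There are eight possible pairs. They are realized by placing the axes $[111]$, $[1\bar11]$, $[11\bar1]$, $[\bar111]$ at $(0,0,0)$, $(\frac12,\frac12,0)$, $(0,\frac12,\frac12)$, $(\frac12,0,\frac12)$ in the cubic cell, and taking translates and mirror images. These are the eight $Pa\bar3$ domains, with binding energy $E_b=6\varepsilon$ per molecule.

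At the (111) surface, a BS molecule presents six D contacts in the plane and three P contacts downwards. Each of the other three, which we call *tilted*, presents 4P + 2D in the plane and P + 2D downwards. Freeing a BS molecule costs $E_1=6(\varepsilon-a)+3(\varepsilon-b)$. Freeing all tilted molecules afterwards costs $3E_2=6\varepsilon+6a+3(3\varepsilon-2a-b)$ per cell. We define $T_x=E_x/s$, so that

$$
T_1=\frac{9\varepsilon-6a-3b}{s},\qquad T_2=\frac{5\varepsilon-b}{s},\qquad T_b=\frac{6\varepsilon}{s}. \tag{4}
$$

To show that these temperatures govern the infinite system, we must control every other configuration, including reconstructed surfaces and thicker disordered films.

In a *reference state*, all molecules below the top layer are locked in one domain. The top layer is of one of two types. In type R it is entirely free. In type O its tilted molecules continue the domain, and each BS molecule is independently free or locked as in the domain. A site is *correct* if the configuration within distance 3 of it agrees with a reference state. Two sites *touch* if their Wigner–Seitz cells meet. Touching correct sites have the same domain and, in the top layer, the same type.

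Fix the domain $g$ deep in the crystal, and divide the surface into $(2\times2)$ cells. Measured from type R, a cell of a reference state contributes to $G$ one of

$$
0,\qquad 3(\tau-E_2),\qquad 3(\tau-E_2)+(\tau-E_1). \tag{5}
$$

These correspond to R, to O with a free BS molecule, and to O with a locked one. Let $m$ be the least of the three.

Take a configuration with $N<\infty$ incorrect sites, and project them onto the surface along a fixed interlayer bond direction. Let $Y$ be a finite set of cells containing all those within distance 10 of the projection. Let $G_Y$ be what remains of $G$ when the contributions (5) of the other cells are removed. The central estimate is

$$
G_Y\ \ge\ m|Y|+cN\qquad\text{for }0<\tau\le(1-\eta)E_b. \tag{6}
$$

To prove it, suppose first that $\tau\ge\tau_*\equiv3a+4b+5J$. Removing a P contact raises a bond energy by at most $a+J$, and removing a D contact by at most $b+J$. Freeing a molecule with one contact axis thus lowers $G$ by at least $2\tau/3-2(a+J)>J$. Freeing one with a perpendicular DD pattern lowers it by at least $\tau-4(b+J)>J$. We free all such molecules.

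Next we lower $v(P,P)$ and $v(D,D)$ to $-a$ and $-b$. Adding a contact then never raises a bond energy, so we complete every remaining partial pattern to a locked one. In this *reduced* configuration, every molecule is free or locked. Write the bond energy as

$$
v(\sigma,\sigma')=-u(\sigma)-u(\sigma')+w(\sigma,\sigma'), \tag{7}
$$

with $u(P)=a+J/2$, $u(D)=b+J/2$ and $u(0)=0$. Then $w$ vanishes for PD and 00, equals $J/2$ for a locked–free bond, and equals $a+J$ for PP and $b+J$ for DD.

Assign the terms $u$ to the molecules. A locked molecule below the top layer carries $\tau-E_b$, so each free one costs at least $\eta E_b$.

The interlayer bonds lie on straight lines, three descending from each top site. A line that starts on a free molecule ends among locked ones, so it contains a locked–free bond. We transfer $J/2$ from each such line to its top molecule. Relative to a free top molecule, a locked one then carries

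$$
x=\tau-E_2-J\quad\text{(axis tilted)},\qquad y=\tau-E_1+3J\quad\text{(axis normal)},
$$

where $y-x=2(a-b)>0$.

To each rhombus of two adjacent triangles in the top layer, assign

$$
U=n_{\rm t}\,x+n_{\rm n}\,y+\tfrac32J\,n_{\rm lf}+\tfrac{12}5a\,n_{PP}. \tag{8}
$$

Here $n_{\rm t}$ and $n_{\rm n}$ count its molecules locked with tilted and normal axes, $n_{\rm lf}$ counts locked–free bonds among its four sides, and $n_{PP}$ counts PP bonds among all five. Each site belongs to twelve rhombi. Each bond belongs to five, and is a side of four. Hence

$$
G=\tfrac1{12}\sum U+\Delta. \tag{9}
$$

The remainder $\Delta$ is a sum of local terms that vanish in reference states. It is at least the energy saved by the reduction, plus $\eta E_b$ per free molecule below the top layer, plus $J$ per PP or DD bond.

Every rhombus contains exactly one BS site of $g$. Assigning it to that site's cell reproduces (5), and $m=\min\{0,\,3x+3J,\,3x+y\}$. The possible rhombi are as follows.

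- With no locked molecule, $U=0$.
- With $n=1$ or 2 locked molecules, $U\ge nx+3J=\frac n3(3x+3J)+(3-n)J\ge m+J$.
- With three, $U\ge3x+3J+2(a-b)n_{\rm n}$.
- With four and $n_{\rm n}\ge1$, $U\ge3x+y+2(a-b)(n_{\rm n}-1)$.
- With four tilted molecules, each presents at most one D within the rhombus, so one of the five bonds is PP. Then $U\ge4x+12a/5\ge3x+y+2a/5$.

Thus $U\ge m$ always. Moreover $U\ge m+c$ unless the rhombus is entirely free or has exactly three tilted molecules. Call any other rhombus a *defect*, and likewise any PP or DD bond and any free molecule below the top layer. Each defect costs at least $c$.

Away from defects, the reduced configuration is a reference state. Indeed, the tetrahedron argument gives a single domain below the top layer. The three downward contacts of a locked top molecule force it to continue that domain. Each rhombus is therefore of type O or R. Rhombi that share a triangle share a tilted site, and so have the same type.

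It remains to count molecules that were completed within such a region. In a reference state, every axis of a locked molecule carries either a PD bond or a bond on which that molecule presents P to a free neighbour. Restoring a missing contact therefore saved at least $\min(J,a)$. Every incorrect site is thus within a fixed distance of a defect, a freed molecule or such a saving. This proves (6) for $\tau\ge\tau_*$.

For $\tau\le\tau_*$ we have $dm/d\tau=4$, because $\tau_*<E_1,E_2$. Since no $k_i$ exceeds 1, the difference $G_Y-m|Y|$ can only grow as $\tau$ decreases. This completes the proof of (6). The same argument without surface terms shows that an excitation inside a domain costs at least $cN$.

We sum over excitations with the help of two published results, both valid for $\kappa$ larger than a constant.

(I) Consider a gas of mutually non-touching connected sets $\Gamma$, with complex activities bounded by $e^{-\kappa|\Gamma|}$. Then $\ln Z(W)=\sum_{X\subset W}\Phi(X)$, summed over connected sets $X$. The terms are analytic in the activities, and $\sum_{X\ni i}|\Phi(X)|e^{\kappa|X|/2}\le1$ [11].

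(II) Consider a translation-invariant contour model on $\mathbb Z^d$, $d\ge2$. It has finitely many phases $\lambda$ with site weights $z_\lambda\ne0$, separated by contours $Y$ with complex weights $\rho(Y)$. Put $z=\max|z_\lambda|$. Suppose the weights are analytic in a parameter, and that for a fixed $M$ and $n=0,1,2$,

$$
|\partial^nz_\lambda|\le M^nz,\qquad|\partial^n\rho(Y)|\le(M|Y|)^n(e^{-\kappa}z)^{|Y|}.
$$

Then there are continuously differentiable functions $\zeta_\lambda=z_\lambda e^{r_\lambda}$ with $r_\lambda=O(e^{-\kappa/2})$. The first derivatives of $r_\lambda$ obey the same bound where $|z_\lambda|\ge z/2$. A phase is *stable* where $|\zeta_\lambda|$ is maximal. There $\zeta_\lambda$ is the partition function per site with boundary condition $\lambda$, and it is analytic in the interior of that region [12].

Our reduction to (II) follows the method of projecting walls used for interfaces [13], with type O treated as a restricted ensemble [14]. Take a finite prism with sides along the projection direction, and impose a reference state of domain $g$ outside it. A connected component of incorrect sites is a *wall* if it reaches the top five layers, and a *bulk contour* otherwise. Let $T\le(1-\eta)T_b$, so that $\beta\ge s/E_b$. We also allow $|{\rm Im}\,\beta|\le1/E_1$, which leaves the modulus of each Boltzmann weight unchanged.

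The bulk contours in domain $g$ form a gas as in (I). The activity of a contour $\Gamma$ is its Boltzmann weight, at most $e^{-cs|\Gamma|}$, times a ratio $Z_{g'}(W)/Z_g(W)$ for each enclosed region $W$ of domain $g'$. These ratios satisfy

$$
|Z_{g'}(W)/Z_g(W)|\le e^{K|\partial W|}. \tag{10}
$$

This follows by induction on the enclosed volume. If (10) holds for smaller volumes, (I) applies to the gas restricted to the corresponding contours. Its free energy per site is the same in all eight domains, by lattice symmetry. The volume terms therefore cancel in (10), and only boundary terms remain. Consequently (I) applies to the full gas with $\kappa\ge cs$.

Let $W_0$ be the part of the prism below the fifth layer. For given walls, let $W\subset W_0$ consist of the sites that neither belong to a wall nor touch one. Summing over bulk contours and dividing by $Z_g(W_0)$ produces the factor

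$$
\prod_{W'}\frac{Z_{g'}(W')}{Z_g(W')}\ \prod_{X\subset W_0,\ X\not\subset W}\Big[1+\big(e^{-\Phi_g(X)}-1\big)\Big]. \tag{11}
$$

Here $W'$ runs over the components of $W$ whose domain $g'$ differs from $g$. A line descending from $W'$ in the projection direction must meet a wall. So $W'$ projects into the projection of the walls, and $\sum|\partial W'|\le KN$, where $N$ now counts wall sites.

Expand the second product in (11). Mark every cell within distance 10 of the projection of a wall or of a selected set $X$. Unmarked cells lie over domain $g$ and have a definite type. Summing over their BS molecules gives the weights

$$
z_R=1,\qquad z_O=e^{3(\beta E_2-s)}\big(1+e^{\beta E_1-s}\big). \tag{12}
$$

Different connected components $Y$ of marked cells are separated by bands of reference state. Each wall, each $X$ and each $W'$ projects into a single component. The remaining sum therefore factorizes into weights $\rho(Y)$.

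To bound $\rho(Y)$, let $L$ be the total size of its selected sets, so that $|Y|\le K(N+L)$. There are four contributions.

- By (6) and (10), a wall configuration contributes at most $(Kz)^{|Y|}e^{-csN}$, including the sum over BS molecules at correct sites.
- By (I), the sum over selected sets is at most $e^{KN}$, even after each term is multiplied by $e^{\kappa L/2}$.
- Half of the exponent $-csN$, together with $-\kappa L/2$, gives a factor $e^{-cs|Y|}$ with a smaller $c$.
- Every wall is connected and contains one of at most $K|Y|$ sites in the top five layers. The other half of the exponent therefore bounds the sum over walls by $e^{|Y|}$.

For large $s$ we obtain

$$
|\rho(Y)|\le(e^{-cs}z)^{|Y|}. \tag{13}
$$

The series converges uniformly in the depth of the prism, which we now send to infinity. Running the argument with $\eta/2$ and applying Cauchy's estimate on discs of radius $c/|Y|$ gives the derivative bounds. The semi-infinite crystal is thus a planar two-phase model to which (II) applies.

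We can now state the result. Let $f_s$ be the surface free energy per cell, measured from a crystal whose outer layers are clamped, meaning that it has no walls and a fully locked top layer. By (I), the clamped crystal contributes no singularity.

**Theorem.** *For every potential (1) there are $\theta_0,\gamma>0$, depending also on $\eta$, such that the following holds for $\theta<\theta_0$, with $\delta=e^{-\gamma s}$.*

*(i) The bulk has a first-order transition from $Pa\bar3$ order to free rotation at $T_b[1+O(\delta)]$.*

*(ii) For $0<T\le(1-\eta)T_b$, the (111) surface has*

$$
-\frac{f_s}{T}=\ln\max\Big\{1+e^{s(1-T_1/T)},\ e^{s[4-(T_1+3T_2)/T]}\Big\}+O(\delta). \tag{14}
$$

*In this range $f_s$ is analytic except at one temperature $T_s$, where there is a first-order transition.*

*(iii) In the same range, up to a mean fraction $O(\delta)$ of each layer, all molecules below the top layer are locked in the bulk domain. Above $T_s$ the top layer is free. Below $T_s$ its tilted molecules are locked, and its BS molecules are free except for a locked fraction*

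$$
n_{BS}=\frac1{1+e^{s(1-T_1/T)}}+O(\delta). \tag{15}
$$

*(iv) If*

$$
3a+b>2\varepsilon, \tag{16}
$$

*then $T_1<T_2$ and $T_s=T_2[1+O(\delta)]$, with latent heat $3E_2+O(\delta)$ per cell. If the inequality is reversed, all four molecules disorder together at $T_s=\frac14(T_1+3T_2)[1+O(\delta)]$.*

*(v) In the same range, the (100) surface has exactly one transition. It is of first order, frees the whole top layer, and occurs at $T_{100}[1+O(\delta)]$, where*

$$
T_1+3T_2=T_b+3T_{100}. \tag{17}
$$

For (ii), note that $\ln(z_O/z_R)$ increases with real $\beta$ at a rate of at least $3E_2$. By the choice of $\eta$, it changes sign inside the stated range. By (II), $\zeta_O$ and $\zeta_R$ cross exactly once, with different slopes, at a point where $\ln z_O=O(\delta)$. At every other temperature, one phase is stable throughout a complex neighbourhood, so $f_s$ is analytic. Dividing (12) by the weight of a fully locked cell gives (14). The type imposed at the lateral boundary involves only a perimeter's worth of molecules and does not affect $f_s$. We take it to be the stable type.

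For (iv), we have $E_2-E_1=2(3a+b-2\varepsilon)$. If this is positive, the term $e^{\beta E_1-s}$ in (12) is exponentially small at $T_2$, and the crossing lies there. If it is negative, that term is exponentially large at $(T_1+3T_2)/4$, and the crossing lies there instead. The jump in slope gives the latent heat.

For (iii), let $T\ne T_s$. Let $N'$ count the cells that have the unstable type or lie within distance 10 of the projection of a wall. Insert a factor $e^{hN'}$ in the partition function. It leaves the weight $z_\lambda$ of the stable type unchanged and preserves (13) for $|h|\le1$. Applying (II) with parameter $h$, and using the convexity of $\ln Z$ in $h$, we find that $\langle N'\rangle$ is $O(\delta)$ per cell.

In any uncounted cell, the odds that the BS molecule is locked rather than free are exactly $e^{\beta E_1-s}$ if the type is O. This gives (15). A deeper molecule under an uncounted cell agrees with $g$ unless a bulk contour contains or encloses it. Given the walls, the probability of this is at most the sum of the activities of such contours, which is $O(\delta)$.

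For (i), use (7) in the infinite crystal. Each locked molecule carries $\tau-E_b$, and every bond other than PD or 00 costs at least $J/2$. The same count of defects gives the hypotheses of (II) for $T\le2T_b$, with nine phases. Per cubic cell, the eight domains have weight $e^{4(\beta E_b-s)}$ and the free phase has weight 1. The crossing argument above then applies.

For (v), a locked molecule on (100) presents 2P + 2D in the plane and 2P + 2D downwards, and its downward contacts identify its axis. Four lines descend from each top site. Relative to a free top molecule, a locked one therefore carries $\tau-E_{100}$, with

$$
E_{100}=4\varepsilon+2J=6\varepsilon-2a-2b>\tau_* .
$$

This value is the same for all four axes, so no rhombi are needed. We place all in-plane terms $w$ in $\Delta$ and count in-plane locked–free bonds as defects. Estimate (6) then holds with a fully locked and a fully free top layer as the two types. The rest of the proof is unchanged, with $z_O=e^{2(\beta E_{100}-s)}$ per two-molecule cell. Finally, $E_1+3E_2=E_b+3E_{100}$, which is (17). ∎

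When (16) holds, the crystal therefore passes through the four regimes proposed in Ref. [4] (Table I):

(a) complete order below $T_1$;

(b) one free molecule per surface cell between $T_1$ and $T_2$;

(c) a free top layer on an ordered crystal above $T_2$;

(d) a rotating bulk above $T_b$.

The passage from (a) to (b) has relative width of order $1/s$ and involves no singularity, as Laforge *et al.* expected. The passage from (b) to (c) has a latent heat. Since $\eta$ can be arbitrarily small, regime (c) extends as close to $T_b$ as desired for narrow enough contacts. We make no claim about the surface in the remaining interval, where further layers may disorder.

Condition (16) can be written $a-b>2J$. The unequal loss of pentagon contacts noted in Ref. [6] is thus not sufficient for two stages. The crystal field must prefer pentagons to double bonds by more than twice the cooperative energy. Missing neighbours alone do not even lower the surface transition at leading order, since $(T_1+3T_2)/4\to T_b$ as $a,b\to0$.

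Comparison with experiment goes beyond what we have proved. The potential (1) is simpler than the atomistic one of Ref. [4], it omits hexagon contacts and lattice relaxation, and we have not shown that real C₆₀ lies within $\theta<\theta_0$. With that reservation, the model gives $T_1>T_b/2$ and $T_2\le5T_b/6$. Equality holds in the latter when only pentagons feel the crystal field. For $T_b=260$ K this gives $T_2=217$ K, about 4% below the measured 225 K. Inserting $T_1\approx160$ K [5] and $T_2=225$ K in (17) suggests a single first-order transition near 190 K on a (100) facet, which would be an independent test of the mechanism.

In summary, one rotationally invariant pair potential with narrow contacts produces $Pa\bar3$ order, its first-order rotational melting, and both stages of surface disordering in the thermodynamic limit. The lower stage is a crossover and the upper one a first-order transition. A single inequality between the contact energies decides whether they are separate, and together with the bulk transition they fix the disordering temperature of the (100) face.

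**Table I.** Regimes of the (111) crystal when $3a+b>2\varepsilon$. Regime (c) is established up to $(1-\eta)T_b$. The statement for (d) concerns the bulk.

| Regime | BS molecules | Tilted molecules | Interior | Entered on heating through |
|---|---|---|---|---|
| (a) | locked | locked | locked | |
| (b) | free | locked | locked | analytic crossover at $(9\varepsilon-6a-3b)/s$ |
| (c) | free | free | locked | first-order surface transition at $(5\varepsilon-b)/s$ |
| (d) | | | free | first-order bulk transition at $6\varepsilon/s$ |

---

[1] W. I. F. David *et al.*, Nature **353**, 147 (1991).

[2] A. Goldoni, C. Cepek and S. Modesti, Phys. Rev. B **54**, 2890 (1996).

[3] D. Passerone and E. Tosatti, Surf. Rev. Lett. **4**, 859 (1997).

[4] C. Laforge, D. Passerone, A. B. Harris, Ph. Lambin and E. Tosatti, Phys. Rev. Lett. **87**, 085503 (2001).

[5] A. Goldoni *et al.*, Phys. Rev. Lett. **88**, 196102 (2002).

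[6] J. M. Khalack and V. M. Loktev, arXiv:cond-mat/0302071.

[7] C. Dobrovolny, L. Laanait and J. Ruiz, arXiv:cond-mat/0501234.

[8] N. Kern and D. Frenkel, J. Chem. Phys. **118**, 9882 (2003).

[9] T. I. Schelkacheva and E. E. Tareyeva, arXiv:cond-mat/9912069.

[10] R. Kotecký and S. B. Shlosman, Commun. Math. Phys. **83**, 493 (1982); A. C. D. van Enter and S. B. Shlosman, Phys. Rev. Lett. **89**, 285702 (2002).

[11] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

[12] This is Pirogov–Sinai theory in the form developed by M. Zahradník, Commun. Math. Phys. **93**, 559 (1984); C. Borgs and J. Z. Imbrie, *ibid.* **123**, 305 (1989); and M. Biskup, C. Borgs, J. T. Chayes and R. Kotecký, J. Stat. Phys. **116**, 97 (2004), Theorem A and Secs. 3–5.

[13] P. Holický, R. Kotecký and M. Zahradník, J. Stat. Phys. **50**, 755 (1988).

[14] J. Bricmont, K. Kuroda and J. L. Lebowitz, Commun. Math. Phys. **101**, 501 (1985).
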